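\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Dim}{\mathop{\mathbf{dim}}\nolimits}
\newcommand{\bS}{\mathbf S}
\newcommand{\bG}{\mathbf G}
\newcommand{\fD}{\mathbf d}
\newcommand{\fC}{\mathbf c}
\newcommand{\fE}{\mathbf e}
\newcommand{\rQ}{\mathrm Q}
\newcommand{\dK}{\mathfrak K}
\newcommand{\Mk}{\Bbbk}
\newcommand{\pe}{\preccurlyeq}

\begin{document}

\title[Dimensions of finite type without differentiation]
{Dimensions of finite type for posets:\\ a proof without differentiation}
\author{Claude}
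\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 16G60}
\keywords{Representations of posets, finite type, Tits form, rigid representations}

\begin{abstract}
We give a short proof of the theorem of Drozd and Kubichka which describes the
dimensions of finite type for a poset and the indecomposable representations of
these dimensions. Differentiation of posets is replaced by an argument with an
endomorphism of minimal rank, and the five critical dimensions are read off from
a system of linear equations. The theorems of Kleiner, Drozd and Kac are not used.
\end{abstract}

\maketitle

\section{Definitions and the Main Theorem}\label{s1}

Fix a finite poset $(\bS,\prec)$ and an infinite field $\Mk$. (Over a finite
field every dimension has only finitely many representations, so the Main
Theorem requires this assumption.) A \emph{representation} $V$ of $\bS$ consists
of a finite dimensional space $V(0)$ and subspaces $V(a)$, $a\in\bS$, with
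$V(b)\subseteq V(a)$ for $b\prec a$. Morphisms $V\to V'$ are the linear maps
$V(0)\to V'(0)$ sending each $V(a)$ into $V'(a)$.

A \emph{dimension} is a function $\fD:\bS\cup\{0\}\to\{0,1,2,\dots\}$.
Dimensions are compared pointwise, and $\fD'<\fD$ means that $\fD'\le\fD$ and
$\fD'\ne\fD$. We write $|\fD|$ for the sum of all values of $\fD$, and
$\supp\fD=\{a\in\bS\mid\fD(a)\ne0\}$. The dimension $\Dim V$ takes the value
$\dim V(0)$ at $0$ and the value $\dim V(a)/V^-(a)$ at $a\in\bS$, where
$V^-(a)=\sum_{b\prec a}V(b)$.

We also need the matrix language of \cite{nr}. A \emph{matrix of dimension} $\fD$
is a matrix $M$ with $\fD(0)$ rows whose columns $t_i$ carry \emph{labels}
$a_i\in\bS$, each label $a$ occurring $\fD(a)$ times. With the order of the labels
fixed, these matrices form a vector space $\El_\fD$; they are the ``elements'' of
\cite{dk}. A morphism $M\to M'$ is a pair of matrices $\Phi=(\Phi_0,\Phi_1)$ with
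\begin{equation}\label{mor}
 \Phi_0M=M'\Phi_1,
\end{equation}
where the $(j,i)$ entry of $\Phi_1$ is zero unless $a'_j\pe a_i$. The isomorphism
classes in $\El_\fD$ are the orbits of the group $\bG_\fD$ of invertible pairs of
this shape. The difference $\dim\bG_\fD-\dim\El_\fD$ is the \emph{Tits form}
\[
 \rQ(\fD)=\fD(0)^2+\sum_{b\pe a}\fD(a)\fD(b)-\fD(0)\sum_{a\in\bS}\fD(a).
\]

The two languages are related in the usual way. A matrix $M$ defines a
representation $V=\rho(M)$ in the space $\Mk^{\fD(0)}$, with $V(a)$ spanned by the
$t_i$ such that $a_i\pe a$. A linear map $f$ is a morphism $V\to V'=\rho(M')$
exactly when $ft_i\in V'(a_i)$ for all $i$, that is, when $f=\Phi_0$ for some
$\Phi:M\to M'$. Clearly $\Dim V\le\fD$. We call $M$ \emph{reduced} if
$\Dim V=\fD$, i.e.\ if for each $a$ the columns labelled $a$ form a basis of $V(a)$
modulo $V^-(a)$. Choosing such bases, we get a reduced matrix for every
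representation. It is unique up to isomorphism, since for reduced matrices the
diagonal blocks of the block triangular matrix $\Phi_1$ describe the maps induced
by $\Phi_0$ on the spaces $V(a)/V^-(a)$. In a nonreduced matrix one can make a
column zero by an isomorphism. This splits off a \emph{trivial} matrix $T_a$, which
has no rows and one column, labelled $a$. So the indecomposable matrices are the
$T_a$ and the reduced matrices of the indecomposable representations.

Write $(n_1,\dots,n_k)$ for the union of mutually noncomparable chains with
$n_1,\dots,n_k$ elements. Let $\dK$ be the poset with eight elements given by
$a_2\prec a_1\succ b_2\prec b_1$ and $c_1\prec c_2\prec c_3\prec c_4$.

\begin{definition}
A dimension $\fC$ is \emph{critical} if its support, with the induced order, and
its values are as in one of the rows of Table~\ref{t1}. In all five cases
$\rQ(\fC)=0$ and $\sum_{a\in\bS}\fC(a)=2\fC(0)$.
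\end{definition}

\begin{table}[ht]
\caption{The five critical dimensions}\label{t1}
\begin{tabular}{cccl}
\hline
 & support & value at $0$ & values on the support\\
\hline
$\fC_1$ & $(1,1,1,1)$ & $2$ & $1;\ 1;\ 1;\ 1$\\
$\fC_2$ & $(2,2,2)$ & $3$ & $1,1;\ 1,1;\ 1,1$\\
$\fC_3$ & $(1,3,3)$ & $4$ & $2;\ 1,1,1;\ 1,1,1$\\
$\fC_4$ & $(1,2,5)$ & $6$ & $3;\ 2,2;\ 1,1,1,1,1$\\
$\fC_5$ & $\dK$ & $5$ & $2$ at $a_2$ and $b_1$, $1$ elsewhere\\
\hline
\end{tabular}
\end{table}

Kleiner \cite{kl} showed that $\bS$ has finitely many indecomposable
representations precisely when it contains none of these five posets, and Drozd
\cite{dr} characterized such posets by the weak positivity of $\rQ$. Say that a
dimension $\fD$ is \emph{of finite type} if $\El_\fD$ consists of finitely many
orbits. Drozd and Kubichka \cite[Theorem~1.6]{dk} extended both criteria to
individual dimensions.

\begin{theorem}[Main Theorem]\label{main}
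\leavevmode
\begin{enumerate}
\item For any dimension $\fD$ these conditions are equivalent:
 \begin{enumerate}
 \item $\fD$ is of finite type;
 \item $\rQ(\fD')>0$ whenever $0<\fD'\le\fD$;
 \item no critical dimension $\fC$ satisfies $\fC\le\fD$.
 \end{enumerate}
\item Let $\fD$ be of finite type. Then $\El_\fD$ contains an indecomposable matrix
 $M$ if and only if $\rQ(\fD)=1$. In that case $M$ is unique up to isomorphism,
 $\End M=\Mk$, and the orbit of $M$ is Zariski open and dense in $\El_\fD$.
\end{enumerate}
\end{theorem}

For unions of noncomparable chains, Magyar, Weyman and Zelevinsky \cite{mwz}
derived this from Kac's theorem \cite{kac}. The only proof of the general case
known to us is that of \cite{dk}. It uses the differentiation algorithm of
\cite{nr}, and has to follow both the critical dimensions and the endomorphism
rings through that algorithm. Here we adapt instead the proof of Gabriel's theorem
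by Tits' dimension count and Ringel's lemma on bricks \cite{r1}, as presented in
\cite[\S\S2--5]{cb}. Ringel's lemma is about hereditary abelian categories, so it
does not apply to posets as it stands; moreover, a subrepresentation of $V$ need
not have dimension $\le\Dim V$. Quotients do have this property, and in the next
section we carry out the dual argument for them directly. Beyond linear algebra,
we use only Fitting's lemma, the Krull--Schmidt theorem and the formula for the
dimension of an orbit.

\section{Rigidity and endomorphisms}\label{s2}

Let $M$ be a matrix with columns $t_i$ and labels $a_i$, and let $V=\rho(M)$. The
linear map
\[
 \varepsilon_M:\End_\Mk V(0)\longrightarrow\bigoplus_iV(0)/V(a_i),\qquad
 h\longmapsto\big(ht_i+V(a_i)\big)_i,
\]
has kernel $\End V$.

\begin{definition}
The matrix $M$ is \emph{rigid} if $\varepsilon_M$ is surjective. In other words, for
any vectors $z_i\in V(0)$ there is a linear operator $h$ on $V(0)$ such that
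$ht_i\equiv z_i\pmod{V(a_i)}$ for all $i$.
\end{definition}

In the next lemma, the choice of an endomorphism of minimal rank is taken from
Ringel's argument. Claim~(2), and the idea of deleting a maximal block to prove it,
come from \cite[Lemma~4.1]{dk}.

\begin{lemma}\label{key}
Let $V$ be an indecomposable representation of dimension $\fD$ with reduced matrix
$M$. Suppose that all indecomposable matrices of dimension $<\fD$ are rigid. Then:
\begin{enumerate}
\item $\End V$ is a division algebra;
\item for each $a\in\supp\fD$, the columns of $M$ with labels $\pe a$ are linearly
 independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose not, and let $f$ be a nonzero noninvertible endomorphism of minimal
rank. By Fitting's lemma $f$ is nilpotent, so $f^2$ has smaller rank than $f$, and
hence $f^2=0$. Put $W=f(V(0))$, let $\pi:V(0)\to V(0)/W$ be the projection, and
let $\overline V$ be the representation in $V(0)/W$ with
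$\overline V(a)=\pi V(a)$. It is generated by the images of the columns of $M$, so
$\Dim\overline V<\fD$. As $f^2=0$, we have $f=g\pi$ for a morphism
$g:\overline V\to V$ with $\pi g=0$.

Choose an indecomposable direct summand $X$ of $\overline V$ on which $g$ is
nonzero, and a projection $p:\overline V\to X$. Then $gp\pi$ is a nonzero
endomorphism of $V$ with image $g(X(0))\subseteq W$. By minimality of the rank,
\[
 g(X(0))=W.
\]
Let $x_i$ be the columns of a reduced matrix of $X$, and $b_i$ their labels. Take a
linear map $s:X(0)\to V(0)$ with $\pi sx=x$ for all $x\in X(0)$. Since
$x_i\in\pi V(b_i)$, we have $sx_i\in V(b_i)+W$. Thus
$sx_i\equiv gz_i\pmod{V(b_i)}$ for some $z_i\in X(0)$. The matrix of $X$ is rigid,
so there is an operator $h$ on $X(0)$ with $hx_i\equiv z_i\pmod{X(b_i)}$. Then
$(s-gh)x_i\in V(b_i)$ for all $i$, i.e.\ $s-gh$ is a morphism $X\to V$. Moreover,
$p\pi(s-gh)=1_X$. So $X$ is a nonzero direct summand of $V$ of smaller dimension,
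a contradiction.

(2) It is enough to treat a maximal element $a$ of $\supp\fD$. Delete from $M$ the
columns labelled $a$. The remaining matrix $N$ is still reduced, and $Y=\rho(N)$
satisfies $Y(a)=V^-(a)\ne V(0)$ and $Y(b)=V(b)$ unless $a\pe b$.

Suppose that the columns of $M$ with labels $\pe a$ are dependent. As $M$ is
reduced, a relation between them involves no column labelled $a$. So the number of
columns of $N$ with labels $\pe a$ exceeds $\dim Y(a)$. Both numbers are invariant
under isomorphisms and additive on direct sums. Hence $Y$ has an indecomposable
summand $X$ whose reduced matrix, with columns $x_i$ and labels $b_i$, admits a
relation $\sum_{b_i\pe a}\lambda_ix_i=0$, say with $\lambda_1=1$. This matrix is
rigid. Given $z\in X(0)$, choose $h$ with $hx_1\equiv z\pmod{X(b_1)}$ and
$hx_i\in X(b_i)$ for $i\ne1$. Applying $h$ to the relation, we get $z\in X(a)$.
Therefore $X(0)\subseteq Y(a)=V^-(a)$.

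A projection of $Y$ onto $X$ now preserves every $V(b)$: if $a\pe b$, its image
lies in $V(b)$, and otherwise $V(b)=Y(b)$. It is a nonzero noninvertible
endomorphism of $V$, contrary to~(1).
\end{proof}

\begin{proposition}\label{brick}
Suppose that $\fD$ satisfies condition \textup{1(b)} of Theorem~\ref{main}, and let
$M\in\El_\fD$ be indecomposable. Then $M$ is rigid, $\End M=\Mk$ and $\rQ(\fD)=1$.
\end{proposition}

\begin{proof}
This is clear for $M=T_a$, so let $M$ be reduced and $V=\rho(M)$. Condition 1(b)
passes to smaller dimensions. By induction on $|\fD|$, Lemma~\ref{key} therefore
applies to $V$. Its claim~(2) shows that an endomorphism $\Phi$ of $M$ is determined
by $\Phi_0$, so that $\End M=\End V$. It also shows that the target of
$\varepsilon_M$ has dimension
\[
 \sum_{a\in\bS}\fD(a)\Big(\fD(0)-\sum_{b\pe a}\fD(b)\Big)=\fD(0)^2-\rQ(\fD).
\]
Hence $\rQ(\fD)=n-\dim\Coker\varepsilon_M$, where $n=\dim\End V$. On the other
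hand, $V(0)$ and all $V(a)/V^-(a)$ are vector spaces over the division algebra
$\End V$. So $\fD=n\fD'$ for a dimension $\fD'$ with $0<\fD'\le\fD$, and
\[
 n^2\le n^2\rQ(\fD')=\rQ(\fD)=n-\dim\Coker\varepsilon_M .
\]
This forces $n=\rQ(\fD)=1$ and $\Coker\varepsilon_M=0$.
\end{proof}

We add the standard facts about orbits. Their proof is included because $\Mk$ need
not be algebraically closed.

\begin{lemma}\label{orb}
\leavevmode
\begin{enumerate}
\item If $\fD$ is of finite type, then $\dim\End M=\rQ(\fD)$ for some $M\in\El_\fD$.
\item If $M\in\El_\fD$, $\End M=\Mk$ and $\rQ(\fD)=1$, then the orbit of $M$ is open
 and dense. In particular, $\El_\fD$ contains at most one such orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\overline\Mk$ be an algebraic closure of $\Mk$. As $\Mk$ is infinite,
$\El_\fD$ is dense in the irreducible variety $\El_\fD\otimes\overline\Mk$. It is a
finite union of orbits, so some $M\in\El_\fD$ has a dense orbit under
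$\bG_\fD(\overline\Mk)$. The stabilizer of $M$ then has dimension
$\dim\bG_\fD-\dim\El_\fD=\rQ(\fD)$. This stabilizer is the group of units of
$(\End M)\otimes\overline\Mk$, which has dimension $\dim\End M$.

(2) Put $l=\dim\El_\fD$. For $M'\in\El_\fD$, equation \eqref{mor} is a system of $l$
homogeneous linear equations in the $l+1$ free entries of $\Phi$. The signed maximal
minors of this system form a solution $\Phi(M')$, which is polynomial in $M'$. For
$M'=M$ the system has rank $l$, so $\Phi(M)$ is a nonzero scalar. Hence $\Phi(M')$
is an isomorphism for all $M'$ in a Zariski neighbourhood of $M$. The same holds at
every point of the orbit, so the orbit is open. Over an infinite field any two
nonempty open subsets of a vector space meet.
\end{proof}

\section{The criterion of finite type}\label{s3}

This section proves part~1 of Theorem~\ref{main}.

\smallskip
1(a)$\Rightarrow$1(b). Let $0<\fD'\le\fD$. By the Krull--Schmidt theorem, adding a
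fixed direct summand of dimension $\fD-\fD'$ is injective on isomorphism classes.
So $\fD'$ is of finite type, and $\rQ(\fD')\ge1$ by Lemma~\ref{orb}(1).

\smallskip
1(b)$\Rightarrow$1(a). By Proposition~\ref{brick} and Lemma~\ref{orb}(2), each of the
finitely many dimensions $\fD'\le\fD$ has at most one indecomposable matrix up to
isomorphism. Every matrix in $\El_\fD$ is a direct sum of at most $|\fD|$ of these.

\smallskip
1(b)$\Rightarrow$1(c) holds because $\rQ$ vanishes on critical dimensions.

\smallskip
For 1(c)$\Rightarrow$1(b) we use two lemmas. Call $\fD(X)=\sum_{x\in X}\fD(x)$ the
\emph{weight} of a subset $X\subseteq\bS$. Let $\Gamma(x)$ be the set of elements
comparable with $x$, including $x$ itself. The first lemma is a familiar argument
from the theory of critical quadratic forms (cf.\ \cite[\S1.0]{r2}).

\begin{lemma}\label{rad}
If $\fD$ is minimal among the nonzero dimensions with $\rQ(\fD)\le0$, then
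\begin{equation}\label{lin}
 \fD(\bS)=2\fD(0),\qquad
 \fD(x)+\fD(\Gamma(x))=\fD(0)\quad\text{for all }x\in\supp\fD .
\end{equation}
\end{lemma}

\begin{proof}
The formula for $\rQ$ shows that $\fD(0)>0$ and $|\fD|\ge3$. For
$x\in\bS\cup\{0\}$, let $\fE_x$ be the corresponding unit vector and $\partial_x$
the corresponding partial derivative of $\rQ$ at $\fD$. If $\fD(x)>0$, then
$1\le\rQ(\fD-\fE_x)=\rQ(\fD)-\partial_x+1$, so $\partial_x\le\rQ(\fD)\le0$. Hence
\[
 2\rQ(\fD)=\sum_x\fD(x)\partial_x\le|\fD|\,\rQ(\fD).
\]
As $|\fD|\ge3$, we get $\rQ(\fD)=0$, and then $\partial_x=0$ whenever $\fD(x)>0$.
These are the equations \eqref{lin}.
\end{proof}

Equations of this kind, for real vectors minimizing a form on a simplex, also
underlie the approach to Kleiner's list through $P$-faithful posets \cite{nrs}. We
need bounds for the values of $\fD$ as well as a critical subset, and we obtain
both by looking at the top of $\bS$.

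\begin{lemma}\label{crit}
If a nonzero dimension $\fD$ satisfies \eqref{lin}, then $\fD\ge\fC$ for some
critical dimension $\fC$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $\bS=\supp\fD$. If a critical dimension $\fC$
satisfies $\fC\le\fD$ on $\bS$, then also $2\fC(0)=\fC(\bS)\le\fD(\bS)=2\fD(0)$, so
the value at $0$ never has to be checked. In particular, $\bS$ has no subset
$(1,1,1,1)$ or $(2,2,2)$.

The sets $\Gamma(x)$ with $x$ maximal cover $\bS$, and each has weight less than
$\fD(\bS)/2$. So $\bS$ has exactly three maximal elements $a,b,c$. Split $\bS$ into
the classes $\bS_a,\bS_b,\bS_c,\bS_{ab},\bS_{ac},\bS_{bc},\bS_{abc}$, where the index
of the class of $x$ lists the maximal elements $y$ with $x\pe y$. An element of
$\bS_I$ can lie below an element of $\bS_J$ only if $I\supseteq J$; we use this
repeatedly to see that elements are noncomparable. The sets $\bS_a,\bS_b,\bS_c$ are
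mutually noncomparable, and they are chains, as there is no subset $(1,1,1,1)$.

Let $p,q,r,s$ be the weights of $\bS_{ab},\bS_{ac},\bS_{bc},\bS_{abc}$, respectively.
Adding the equations \eqref{lin} for two maximal elements and comparing the sum with
$\fD(\bS)=2\fD(0)$, we find
\begin{align*}
 \fD(\bS_a)&=\fD(b)+\fD(c)+r+s,\\
 \fD(\bS_b)&=\fD(a)+\fD(c)+q+s,\\
 \fD(\bS_c)&=\fD(a)+\fD(b)+p+s.
\end{align*}
Since there is no subset $(2,2,2)$, we may assume that $\bS_a=\{a\}$. Then
\begin{equation}\label{ea}
 \fD(a)=\fD(b)+\fD(c)+r+s\ge2 .
\end{equation}
The weights of $\bS_b$ and $\bS_c$ exceed $\fD(a)$, which exceeds $\fD(b)$ and
$\fD(c)$. So both chains have at least two elements. If both had at least three, we
would have $\fD\ge\fC_3$. Thus we may assume that $\bS_b=\{b'\prec b\}$. Substituting
\eqref{ea} into the other two equations gives
\begin{align}
 \fD(b')&=2\fD(c)+q+r+2s\ge2,\label{eb}\\
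 \fD(\bS_c)-\fD(c)&=2\fD(b)+p+r+2s.\label{ec}
\end{align}

We now bound the number $m$ of elements of $\bS_c$ from below. If $y$ is maximal and
$x\in\bS_y$, then $\Gamma(x)\subseteq\Gamma(y)$, so \eqref{lin} gives
\begin{equation}\label{diff}
 \fD(x)=\fD(y)+\fD\big(\Gamma(y)\setminus\Gamma(x)\big).
\end{equation}
Put
\[
 p'=\fD(\{z\in\bS_{ab}\mid z\nprec b'\}),\quad
 r'=\fD(\{z\in\bS_{bc}\mid z\prec b'\}),\quad
 w=\fD(c)+r'+s .
\]
For $x=b'$, equation \eqref{diff} yields $\fD(b')\le\fD(b)+p'+(r-r')+s$. In view of
\eqref{eb}, this says that
\begin{equation}\label{low}
 \fD(b)+p'\ge\fD(c)+w+q .
\end{equation}
Next let $x\in\bS_c$ and $z\in\Gamma(c)\setminus\Gamma(x)$, so that
$z\in\bS_{bc}\cup\bS_{ac}\cup\bS_{abc}$. If $z\in\bS_{bc}$, then $z\prec b'$, since
otherwise $\{a,b',x,z\}$ is a subset $(1,1,1,1)$. If $z\in\bS_{ac}$, then $x$ is the
least element of $\bS_c$, since an element $x'\prec x$ of $\bS_c$ would give a subset
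$\{z\prec a,\ b'\prec b,\ x'\prec x\}$ of type $(2,2,2)$. So \eqref{diff} yields
$\fD(x)\le w+q$ for the least element of $\bS_c$, and $\fD(x)\le w$ for the others.
Summing over $\bS_c\setminus\{c\}$ and using \eqref{ec} and \eqref{low}, we get
\begin{align*}
 (m-1)w+q&\ge2\fD(b)+p+r+2s\\
 &\ge\fD(b)+\big(\fD(b)+p'\big)+r'+s\ \ge\ \fD(b)+2w+q .
\end{align*}
Therefore $(m-3)w\ge\fD(b)$, and in particular $m\ge4$.

If $p'>0$, take $z\in\bS_{ab}$ with $z\nprec b'$. The elements
$b'\prec b\succ z\prec a$ and four elements of $\bS_c$ form a subset $\dK$. Since
$\fD(b')\ge2$ and $\fD(a)\ge2$, we have $\fD\ge\fC_5$.

If $p'=0$, then $\fD(b)>w\ge1$ by \eqref{low}. Hence $m\ge5$ and $\fD(b)\ge2$, while
$\fD(a)\ge3$ by \eqref{ea} and $\fD(b')\ge2$ by \eqref{eb}. The elements $a,b,b'$ and
five elements of $\bS_c$ show that $\fD\ge\fC_4$. Both cases contradict our
assumption.
\end{proof}

If 1(b) fails for $\fD$, choose a minimal nonzero $\fD'\le\fD$ with $\rQ(\fD')\le0$.
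By Lemmas~\ref{rad} and~\ref{crit} there is a critical dimension
$\fC\le\fD'\le\fD$, so 1(c) fails too. Part~1 is proved.

\section{Indecomposables of a given dimension}\label{s4}

It remains to prove part~2. Let $\fD$ be of finite type, so that it satisfies 1(b).
If $M\in\El_\fD$ is indecomposable, then $\rQ(\fD)=1$ and $\End M=\Mk$ by
Proposition~\ref{brick}. By Lemma~\ref{orb}(2) the orbit of $M$ is open and dense,
and it is the only orbit of indecomposable matrices in $\El_\fD$. Conversely, if
$\rQ(\fD)=1$, then Lemma~\ref{orb}(1) provides a matrix $M\in\El_\fD$ with
$\End M=\Mk$, and such a matrix is indecomposable. This completes the proof of
Theorem~\ref{main}.\qed

\end{document}
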